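\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}_{\mathfrak g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Almost global existence by time averaging]{Almost Global Existence on Asymptotically Euclidean Manifolds by Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sogge and Wang on almost global existence for quadratic semilinear wave equations on non-trapping asymptotically Euclidean manifolds $(\R^3,\g)$. The underlying KSS estimate is obtained, for long range metrics in all dimensions $d\ge3$, from a Morawetz identity and the uniform decay of time averages of the local energy. The argument needs no frequency decomposition and no resolvent estimate.
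\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this paper is the lifespan of small solutions of quadratic semilinear wave equations on a non-trapping asymptotically Euclidean manifold. Our aim is a simple proof of the almost global existence theorem of Sogge and Wang \cite[Theorem 1.1]{SW}, including the linear estimate on which it rests.

On $\R^{1+3}$, John and Klainerman \cite{JK} showed that data of size $\delta$ produce solutions that live for a time $\exp(c/\delta)$. Keel, Smith and Sogge \cite{KSS} deduced this from a weighted Sobolev inequality and the bound
\[
\|\jx^{-1/2}u'\|_{L^2([0,T]\times\R^3)}\lesssim(\ln(2+T))^{1/2}\|u'(0)\|_{L^2},
\qquad u'=(\pa_tu,\nabla u),
\]
for free waves. This is now called the KSS estimate.

On a curved background, most of the work lies in this linear estimate. Bony and H\"afner \cite{BH} proved it with a loss $T^\vep$ by Mourre theory, treating low, intermediate and high frequencies separately. Sogge and Wang removed the loss by gluing that result to the estimate of Metcalfe and Sogge \cite{MS} for small perturbations. Wang \cite{W} started from the same linear theory, lowered the regularity to two vector fields, and allowed a radial long range term in the metric. A second route to the linear estimate is the general theory of Metcalfe, Sterbenz and Tataru \cite{MST}, which combines a high frequency estimate, Carleman estimates and an analysis at zero frequency. We use none of these results.

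We turn to the statements. Let $\g=\sum g_{ij}(x)\,dx^idx^j$ be a smooth Riemannian metric on $\R^d$, $d\ge3$, such that for some $\rho>0$
\begin{gather}
\pa_x^\alpha(g_{ij}-\delta_{ij})=\mathcal O(\jx^{-\rho-|\alpha|})\quad\text{for all }\alpha,\tag{H1}\label{H1}\\
\g\text{ is non-trapping: no geodesic ray stays in a bounded set.}\tag{H2}\label{H2}
\end{gather}
Write $\Box_\g=\pa_t^2-\Delta_\g$. Let $\Omega$ stand for the rotation fields $x_i\pa_j-x_j\pa_i$, and put $Y=\{\pa_x,\Omega\}$. Given a quadratic form $Q$, consider
\begin{equation}\label{nlw}
\Box_\g u=Q(u'),\qquad u(0)=u_0,\quad\pa_tu(0)=u_1.
\end{equation}

\begin{thm}\label{main}
Let $d=3$, and assume \eqref{H1} and \eqref{H2} with $\rho>1$. There is $c>0$ with the following property. If $0<\delta\le c$, $u_0,u_1\in C_0^\infty(\R^3)$ and
\begin{equation}\label{data}
\sum_{|\alpha|\le2}\big(\|Y^\alpha\nabla u_0\|_{L^2}+\|Y^\alpha u_1\|_{L^2}\big)\le\delta,
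\end{equation}
then \eqref{nlw} has a unique solution $u\in C^\infty([0,T_\delta]\times\R^3)$, where $T_\delta=\exp(c/\delta)$.
\end{thm}

The smallness condition in \cite{SW} involves four vector fields and implies \eqref{data} up to a constant. The form with two is that of \cite{W}.

For the linear estimates, let $B_R=\{|x|<R\}$ and $L^p_T=L^p([0,T])$, and set
\[
\|f\|_T=\|f\|_{L^\infty_TL^2}+\sup_{R\ge1}R^{-1/2}\|f\|_{L^2([0,T]\times B_R)}.
\]
Summing over dyadic shells gives
\begin{equation}\label{dyadic}
\begin{split}
\|\jx^{-\mu}f\|_{L^2_TL^2}&\lesssim\|f\|_T\qquad(\mu>1/2),\\
\|\jx^{-1/2}f\|_{L^2_TL^2}&\lesssim(\ln(2+T))^{1/2}\|f\|_T.
\end{split}
\end{equation}
The $L^\infty_TL^2$ norm is needed only in the second line, for the region $|x|>2+T$. Throughout, implicit constants do not depend on $T$.

\begin{thm}\label{LE}
Assume \eqref{H1} and \eqref{H2} with $d\ge3$, $\rho>0$, and let $\vep>0$. If $u,F,G$ are smooth and compactly supported in $[0,T]\times\R^d$ and $\Box_\g u=F+G$, then
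\[
\|u'\|_T+\|\jx^{-1}u\|_T\lesssim\|u'(0)\|_{L^2}+\|F\|_{L^1_TL^2}+\|\jx^{1/2+\vep}G\|_{L^2_TL^2}.
\]
\end{thm}

By \eqref{dyadic} and density, this contains the KSS estimate \cite[Theorem 1.2]{SW}. The nonlinear problem calls for the following consequence.

\begin{thm}\label{high}
Let $d=3$, and assume \eqref{H1} and \eqref{H2} with $\rho>1$. If $u$ is smooth and compactly supported in $[0,T]\times\R^3$ and $\Box_\g u=F$, then
\begin{equation}\label{highest}
\sum_{|\alpha|\le2}\|Y^\alpha u'\|_T\lesssim\sum_{|\alpha|\le2}\big(\|Y^\alpha u'(0)\|_{L^2}+\|Y^\alpha F\|_{L^1_TL^2}\big).
\end{equation}
\end{thm}

The idea behind Theorem \ref{LE} is as follows. Let $M(R)$ be the energy in $B_R$ integrated over $[0,T]$, and let $E$ be the total energy of a solution of $\Box_\g u=0$. The Euclidean Morawetz multiplier gives, for some fixed $R_0$,
\[
M(R)\le C_0\big(RE+M(R_0)\big)\qquad\text{for all }R\ge R_0.
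\]
On the other hand, over a long enough time interval a wave keeps on average only a small fraction $\eta$ of its energy in $B_{R_0}$. By finite speed of propagation, this yields
\[
M(R_0)\le\eta M(R)+C_\eta E\qquad\text{for some }R=R(\eta).
\]
For small $\eta$ the two inequalities close. So a decay statement with no rate is enough, and such a statement can be proved by compactness.

Apart from standard tools, we quote two classical theorems: the absence of positive eigenvalues, and the propagation of singularities. Both are qualitative, and both hold equally for trapping metrics, for which Theorem \ref{LE} fails. The first is also one of the inputs of the earlier proofs, and it is a necessary condition for Theorem \ref{LE}.

The closest precedent for the method is the work of Rodnianski and Tao \cite{RT} on the Schr\"odinger equation for compactly supported perturbations. They too reduce to a ball by a Morawetz identity and then absorb a small multiple of the norm being estimated. They use the RAGE theorem at medium energies, together with a decomposition into incoming and outgoing waves, and give separate arguments at low and high energies. Our multiplier is a smooth variant of those in \cite{Mo68,St,MS}. The compactness of the truncated propagator is a familiar consequence of non-trapping (see, e.g., \cite{Ra}), and the idea that decay over one long interval improves itself goes back to Morawetz \cite{Mo66}. Section \ref{sec4} follows \cite{KSS,W}. What appears to be new is the averaging argument of Lemma \ref{avg}, which covers all frequencies at once, and the way it is combined with the multiplier.

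Because we use compactness, our constants are not effective. It is also essential that $\g$ does not depend on $t$. The condition $\rho>1$ enters only in commuting with $\Omega$. The Strichartz estimates and the Strauss conjecture, which are also treated in \cite{SW}, are not discussed here.

\section{KSS Estimates}

This section contains the proof of Theorem \ref{LE}. We write $dV$ for the Riemannian volume, which is comparable to $dx$, and $\nabla^\g$ for the Riemannian gradient and connection. Put
\[
e(u)=|u'|^2+\jx^{-2}|u|^2,
\]
so that $\int e(u)\,dx\lesssim\|u'\|_{L^2}^2$ by Hardy's inequality. Fix a radial $\phi\in C_0^\infty(B_1)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$, and let $\phi_R(x)=\phi(x/R)$.

Here are the two theorems that we quote.

\begin{lem}[Absence of eigenvalues; \cite{Do}, {\cite[Theorem 1.5]{IS}}]\label{eig}
Assume \eqref{H1}. If $\lambda>0$, $f\in L^2(\R^d)$ and $-\Delta_\g f=\lambda f$, then $f=0$.
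\end{lem}

To match the hypotheses of \cite{IS}, take $V=0$ and $r=\jx$. By \eqref{H1}, as $r\to\infty$ we have $|dr|_\g\to1$, $r\nabla^\g|dr|^2_\g\to0$, $\operatorname{Hess}_\g r^2=2\g+o(1)$ and $\Delta_\g r^2=2d+o(1)$. The metric is complete, and unique continuation holds since it is smooth.

\begin{lem}[Propagation of singularities; {\cite[Theorems 8.3.1 and 26.1.1]{Ho}}]\label{prop}
Let $v$ be a distribution on $\R\times\R^d$ with $\Box_\g v=0$. Every point of $\operatorname{sing\,supp}v$ lies on a curve $\{(s,\gamma(s)):s\in\R\}$ contained in $\operatorname{sing\,supp}v$, where $\gamma$ is a unit speed geodesic.
\end{lem}

From these we deduce that the local energy tends to zero in the mean, uniformly in the data.

\begin{lem}[Averaged decay]\label{avg}
For all $R_0,\eta>0$ there is $L\ge1$ such that every finite energy solution of $\Box_\g v=0$ satisfies
\[
\int_0^L\!\!\int_{B_{R_0}}e(v)\,dx\,dt\le\eta L\,\|v'(0)\|_{L^2}^2.
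\]
\end{lem}

\begin{proof}
Let $\mathcal H=\dot H^1\times L^2$ be the complex energy space, with
$\|f\|^2=\int(|\nabla^\g f_0|_\g^2+|f_1|^2)\,dV$, and let $U(t)$ be the unitary wave group. This group has no eigenvectors. Indeed, $U(t)f=e^{i\lambda t}f$ implies $f_1=i\lambda f_0$ and $-\Delta_\g f_0=\lambda^2f_0$. If $\lambda\ne0$, then $f_0\in L^2$ and Lemma \ref{eig} applies. If $\lambda=0$, then $f_0$ is orthogonal in $\dot H^1$ to the dense subspace $C_0^\infty$.

\emph{Step 1: time averages.} For a bounded operator $K$ on $\mathcal H$, put
\[
[K]_L=\frac1L\int_0^LU(-t)KU(t)\,dt,\qquad p(K)=\limsup_{L\to\infty}\|[K]_L\|.
\]
Then $p$ is a seminorm, $p(K)\le\|K\|$, and
\begin{enumerate}
\item[(a)] $p\big(K-U(-s)KU(s)\big)=0$ for every $s$;
\item[(b)] $p(K)^2\le p(K^*K)$;
\item[(c)] $p(K)=0$ if $K$ is compact.
\end{enumerate}
In (a), the average has norm at most $2|s|\|K\|/L$. Property (b) holds because $\|[K]_Lf\|^2\le\langle[K^*K]_Lf,f\rangle$, by the Cauchy--Schwarz inequality. Property (c) is the RAGE theorem \cite{RS}, and we recall its proof. By finite rank approximation and (b), we may take $K$ to be the orthogonal projection onto a unit vector $f$. The spectral measure $\nu$ of $f$ has no atoms, so by dominated convergence the Hilbert--Schmidt norm satisfies
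\begin{align*}
\|[K]_L\|_{HS}^2&=\frac1{L^2}\int_0^L\!\!\int_0^L|\langle U(t-s)f,f\rangle|^2\,ds\,dt\\
&=\iint\Big|\frac1L\int_0^Le^{it(\lambda-\lambda')}dt\Big|^2d\nu(\lambda)\,d\nu(\lambda')\longrightarrow0.
\end{align*}

\emph{Step 2: non-trapping.} By \eqref{H1}, we can fix $R\ge2R_0$ so large that $\operatorname{Hess}_\g|x|^2>0$ for $|x|\ge R$. A geodesic that leaves $\overline{B_R}$ then never returns. So the sets of unit vectors over $\overline{B_R}$ whose geodesics lie outside $\overline{B_R}$ at time $\tau>0$ increase with $\tau$. These sets are open, and by \eqref{H2} they cover the compact set of all unit vectors over $\overline{B_R}$. Hence there is $\tau>0$ such that no unit speed geodesic is in $\overline{B_R}$ at two times that differ by $\tau$ or more.

Define a bounded self-adjoint operator $A$ on $\mathcal H$ by
\[
\langle Af,h\rangle=\int\phi_R\big(f_0\bar h_0+\g(\nabla^\g f_0,\nabla^\g\bar h_0)+f_1\bar h_1\big)\,dV.
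\]
We claim that
\begin{equation}\label{compact}
AU(t)A\ \text{ is compact for }|t|\ge\tau.
\end{equation}
We have $Af=(a,\phi_Rf_1)$ with $-\Delta_\g a=\phi_Rf_0-\dv(\phi_R\nabla^\g f_0)$, so $Af$ is smooth outside $\overline{B_R}$. By finite speed of propagation, the wave with data $Af$ is smooth near $(0,y)$ whenever $|y|>R$. By Lemma \ref{prop} and the choice of $\tau$, it is then smooth near $\{t\}\times\overline{B_R}$. The closed graph theorem shows that $f\mapsto(U(t)Af)|_{B_R}$ is bounded into $H^2(B_R)\times H^1(B_R)$. By Rellich's theorem it is compact into $H^1(B_R)\times L^2(B_R)$. Since $\|Ah\|\lesssim\|h\|_{H^1(B_R)\times L^2(B_R)}$, this proves \eqref{compact}.

\emph{Step 3: orthogonality.} Let $A_k=U(-k\tau)AU(k\tau)$ and $S=\frac1n\sum_{k=1}^nA_k$. By \eqref{compact}, $A_jA_k$ is compact for $j\ne k$. Using (a), (b) and (c) in turn,
\[
p(A)^2=p(S)^2\le p(S^2)\le\frac1{n^2}\sum_{k=1}^n\|A_k^2\|=\frac{\|A\|^2}n.
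\]
As $n$ is arbitrary, $p(A)=0$. If $v$ has data $f$, the integral in the lemma is $\lesssim L\langle[A]_Lf,f\rangle$, so it suffices to take $L$ large.
\end{proof}

We now set up the proof of Theorem \ref{LE}. By Duhamel's formula and Minkowski's inequality we may assume $F=0$, and we may take $u$ real. Put
\begin{gather*}
M(R)=\int_0^T\!\!\int_{B_R}e(u)\,dx\,dt,\qquad N=\sup_{R\ge1}\frac{M(R)}R<\infty,\\
\Gamma=\|\jx^{1/2+\vep}G\|_{L^2_TL^2},\qquad E=\|u'(0)\|_{L^2}^2+\Gamma^2+\Gamma N^{1/2}.
\end{gather*}
A dyadic summation gives $\int_0^T\!\int|G|\,e(u)^{1/2}dx\,dt\lesssim\Gamma N^{1/2}$. With the energy identity, this yields
\begin{equation}\label{energy}
\sup_{0\le t\le T}\int e(u)\,dx+\int_0^T\!\!\int|G|\,e(u)^{1/2}\,dx\,dt\lesssim E.
\end{equation}
It is enough to prove that $N\lesssim E$. Indeed, after absorbing $\Gamma N^{1/2}$ we then get $N+E\lesssim\|u'(0)\|_{L^2}^2+\Gamma^2$, and the theorem follows from \eqref{energy}.

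\begin{lem}[Reduction to a ball]\label{mor}
There are $R_0,C_0\ge1$, independent of $u$ and $T$, such that
\[
M(R)\le C_0\big(RE+M(R_0)\big)\qquad\text{for all }R\ge R_0.
\]
\end{lem}

\begin{proof}
For $R\ge1$, let
\[
w=(R^2+|x|^2)^{1/2},\qquad X=\frac xw\cdot\nabla,\qquad q=\frac{d-1}{2w}.
\]
Multiplying $\Box_\g u=G$ by $Xu+qu$ and integrating by parts gives
\begin{equation}\label{identity}
\int_0^T\!\!\int\mathcal B_\g\,dV\,dt=\int_0^T\!\!\int G\,(Xu+qu)\,dV\,dt-\Big[\int u_t\,(Xu+qu)\,dV\Big]_0^T,
\end{equation}
where
\[
\mathcal B_\g=\g\big(\nabla^\g_{\nabla^\g u}X,\nabla^\g u\big)+\big(\tfrac12\dv X-q\big)\big(u_t^2-|\nabla^\g u|_\g^2\big)-\tfrac12(\Delta_\g q)\,u^2.
\]
Since $|X|\le1$ and $w\ge\jx$, the right side of \eqref{identity} is $\mathcal O(E)$ by \eqref{energy}, uniformly in $R$.

Let $\mathcal B_0$ be the same expression for the Euclidean metric. We compute
\begin{gather*}
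(\pa_iX^j)=\Big(\frac{\delta_{ij}}w-\frac{x_ix_j}{w^3}\Big)\ge\frac{R^2}{w^3}\,\mathrm{Id},\qquad
\tfrac12\operatorname{div}X-q=\frac{R^2}{2w^3},\\
-\Delta\frac1w=\frac{dR^2+(d-3)|x|^2}{w^5}.
\end{gather*}
Hence $\mathcal B_0\ge\frac12R^2w^{-3}(|u'|^2+w^{-2}u^2)$. Moreover,
\[
\jx^{-1}|X|+|\pa X|\lesssim w^{-1},\qquad\jx^{-1}|\pa q|+|\pa^2q|\lesssim w^{-3},
\]
so \eqref{H1} gives $|\mathcal B_\g-\mathcal B_0|\lesssim\jx^{-\rho}w^{-1}e(u)$. Hardy's inequality for $\phi_{2R}u$ bounds $\int_{B_R}e(u)\,dx$ by a multiple of $\int_{B_{2R}}(|u'|^2+R^{-2}u^2)\,dx$, and $w\simeq R$ on $B_{2R}$. We conclude that
\[
\frac{M(R)}R\lesssim E+\int_0^T\!\!\int\jx^{-\rho}w^{-1}e(u)\,dx\,dt.
\]

Let $R\ge R_0\ge1$ and $N_R=\sup_{R'\ge R}M(R')/R'$. Split the last integral into $B_{R_0}$, $B_R\setminus B_{R_0}$, and the shells $B_{2^{j+1}R}\setminus B_{2^jR}$, $j\ge0$. This gives
\[
\frac{M(R)}R\le C\Big(E+\frac{M(R_0)}R+R_0^{-\rho}N_R\Big),
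\]
with $C$ independent of $R$ and $R_0$. The right side is nonincreasing in $R$, so it also bounds $N_R$. Now fix $R_0$ with $CR_0^{-\rho}\le1/2$ and absorb the last term.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{LE}]
Take $R_0$ and $C_0$ from Lemma \ref{mor}. Let $\eta>0$, to be fixed below, and take $L$ from Lemma \ref{avg}. Let $\kappa$ bound the Euclidean speed of unit speed geodesics, and put $R=2(R_0+\kappa L)$.

Let $0\le s\le T-L$. By finite speed of propagation, $u=v+z$ on $[s,s+L]\times B_{R_0}$. Here $\Box_\g v=0$ with data $\phi_R(u,u_t)$ at time $s$, and $\Box_\g z=G$ with zero data at time $s$. For $s\le t\le s+L$ we have
\[
\|v'(s)\|_{L^2}^2\lesssim\int_{B_R}e(u)(s,x)\,dx,\qquad
\|z'(t)\|_{L^2}^2\lesssim L\int_s^{s+L}\|G(\sigma)\|_{L^2}^2\,d\sigma.
\]
Applying Lemma \ref{avg} to $v$ and Hardy's inequality to $z$, we obtain
\[
\frac1L\int_s^{s+L}\!\!\int_{B_{R_0}}e(u)\,dx\,dt\le C_1\eta\int_{B_R}e(u)(s,x)\,dx+C_1L\int_s^{s+L}\|G(\sigma)\|_{L^2}^2\,d\sigma,
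\]
where $C_1$ is independent of $\eta$, $L$ and $R$.

Integrate this over $s\in[0,T-L]$. On the left, every $t\in[L,T-L]$ receives weight one. The remaining times in $[0,T]$ have measure at most $2L$, and for them we use \eqref{energy}. (If $T<2L$, these are all the times.) Thus
\[
M(R_0)\le C_1\eta\,M(R)+CL^2E.
\]
Choose $\eta=1/(2C_0C_1)$, which fixes $L$ and $R$. Inserting the bound of Lemma \ref{mor} for $M(R)$, we find $M(R_0)\le\frac12M(R_0)+CE$. So $M(R_0)\lesssim E$, and Lemma \ref{mor} now gives $N\lesssim E$.
\end{proof}

\section{Higher Order KSS Estimates}

We prove Theorem \ref{high} by commuting the equation with $\Delta_\g$ and with $\Omega$. Let $I$ denote the right side of \eqref{highest}. A norm of $\Omega f$ or $\Omega^2f$ means the sum over all rotation fields, or over all products of two of them. Since $[\Omega,\pa_j]$ is a combination of the $\pa_i$, the order of the vector fields matters only up to terms of lower order.

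\emph{Translations.} As $\Delta_\g$ commutes with $\Box_\g$, Theorem \ref{LE} gives $\|u'\|_T+\|(\Delta_\g u)'\|_T\lesssim I$. At each time, $u'$ solves an elliptic system
\[
\Delta_\g u'+\mathcal Lu'=(\Delta_\g u)',
\]
where $\mathcal L$ is a first order operator in $x$ with bounded smooth coefficients. The interior $H^2$ estimate holds uniformly on unit balls. Summing its square over a covering of $B_R$, or of $\R^3$, we get
\begin{equation}\label{trans}
\sum_{|\beta|\le2}\|\pa_x^\beta u'\|_T\lesssim I.
\end{equation}

\emph{Rotations.} By \eqref{H1}, $\Delta_\g-\Delta$ has the form $\sum h^{ij}\pa_i\pa_j+\sum b^i\pa_i$, where the derivatives of order $k$ of the coefficients are $\mathcal O(\jx^{-\rho-k})$. Commutation with $\Omega$ preserves this class of operators, and $[\Delta,\Omega]=0$. Hence $\Box_\g\Omega^ku=\Omega^kF+G_k$ for $k=1,2$, with
\[
|G_k|\lesssim\jx^{-\rho}\sum_{j<k}\big(|\nabla\Omega^ju'|+|\Omega^ju'|\big).
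\]
Take $\vep=(\rho-1)/2>0$. Then $\jx^{1/2+\vep-\rho}=\jx^{-\rho/2}$, and $\rho/2>1/2$. So Theorem \ref{LE}, \eqref{dyadic} and \eqref{trans} give, first for $k=1$ and then for $k=2$,
\begin{equation}\label{rot}
\|\Omega u'\|_T\lesssim I,\qquad\|\Omega^2u'\|_T\lesssim I+\|\nabla\Omega u'\|_T.
\end{equation}

\emph{Mixed derivatives.} For a single rotation field $\Omega$ and a radial function $\psi$, integration by parts gives
\[
\int\psi\,|\nabla\Omega f|^2\,dx=\int\psi\,(\Omega^2f)(\Delta f)\,dx+\frac12\int(\Delta\psi)\,|\Omega f|^2\,dx.
\]
Let $f$ run over the components of $u'$, and take $\psi=1$ and $\psi=\phi_{2R}$, $R\ge1$. By \eqref{trans} and \eqref{rot},
\[
\|\nabla\Omega u'\|_T^2\lesssim\|\Omega^2u'\|_T\|\Delta u'\|_T+\|\Omega u'\|_T^2\lesssim I\,\|\nabla\Omega u'\|_T+I^2.
\]
Thus $\|\nabla\Omega u'\|_T\lesssim I$. Together with \eqref{trans} and \eqref{rot}, this proves Theorem \ref{high}.\qed

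\section{Almost Global Existence}\label{sec4}

The nonlinear term is handled by the following form of the product estimate in \cite{KSS}.

\begin{lem}\label{product}
For $f,h\in C_0^\infty(\R^3)$,
\[
\sum_{|\alpha|\le2}\|Y^\alpha(fh)\|_{L^2}\lesssim\sum_{|\alpha|\le2}\|\jx^{-1/2}Y^\alpha f\|_{L^2}\sum_{|\alpha|\le2}\|\jx^{-1/2}Y^\alpha h\|_{L^2}.
\]
\end{lem}

\begin{proof}
For $k\ge0$ let $|f|_k=\sum_{|\alpha|\le2}\|Y^\alpha f\|_{L^2(k\le|x|<k+1)}$. Use polar coordinates $x=r\omega$. The rotation fields span the tangent spaces of $S^2$, and
\[
\pa_r=\omega\cdot\nabla,\qquad\pa_j=\omega_j\pa_r+r^{-1}\sum_i\omega_i(x_i\pa_j-x_j\pa_i).
\]
Hence $|f|_k\simeq k\|f\|_{H^2([k,k+1]\times S^2)}$ uniformly in $k\ge1$, where the cylinder carries the product metric. Also $|f|_0\simeq\|f\|_{H^2(B_1)}$. In three dimensions $H^2$ is an algebra, so
\[
|fh|_k\lesssim(1+k)^{-1}|f|_k|h|_k.
\]
Square this and sum over $k$.
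\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard local theory, which follows from energy estimates, the inequality $\|Q(f)\|_{H^m}\lesssim\|f\|_{L^\infty}\|f\|_{H^m}$ and finite speed of propagation (see, e.g., \cite[Chapter 16]{Ta}). Smooth solutions of \eqref{nlw} are unique. There is one on a maximal interval $[0,T_*)$, and it has compact support in $[0,T]\times\R^3$ for each $T<T_*$. If $T_*<\infty$, then $u'$ is unbounded on $[0,T_*)\times\R^3$.

The function $\mathcal N(T)=\sum_{|\alpha|\le2}\|Y^\alpha u'\|_T$ is continuous on $[0,T_*)$. By Theorem \ref{high}, Lemma \ref{product} and \eqref{dyadic}, there is $C\ge1$ such that $\mathcal N(0)\le C\delta$ and
\[
\mathcal N(T)\le C\delta+C\ln(2+T)\,\mathcal N(T)^2.
\]
Set $c=1/(16C^2)$. If $\delta\le c$ and $T\le T_\delta$, then $\ln(2+T)\le2c/\delta$. Therefore $\mathcal N(T)\le2C\delta$ implies $\mathcal N(T)\le\frac32C\delta$. By continuity, $\mathcal N(T)\le2C\delta$ for all $T<\min(T_*,T_\delta)$. Since $H^2(\R^3)\subset L^\infty$, it follows that $u'$ is bounded on this time interval. Hence $T_*>T_\delta$.
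\end{proof}

\end{document}
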